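\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\K{\mathbb K}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\maE{{\mathcal E}}
\def\maF{{\mathcal F}}
\def\maG{{\mathcal G}}
\def\maH{{\mathcal H}}
\def\maK{{\mathcal K}}
\def\maN{{\mathcal N}}
\def\maR{{\mathcal R}}
\def\hM{\widehat M}
\def\hF{\widehat{\mathcal F}}
\def\hG{\widehat G}
\def\hD{\widehat D}
\def\Ind{\operatorname{Ind}}
\def\Sign{\operatorname{Sign}}
\def\Tr{\operatorname{Tr}}
\def\TR{\operatorname{TR}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\id{\operatorname{id}}
\def\Supp{\operatorname{Supp}}

\begin{document}

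\title{The Atiyah covering theorem for spaces of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Atiyah's covering index theorem for the transverse spectral triples of Benameur and Heitsch on the range of the maximal Baum--Connes map, for foliations which need not be Riemannian. This settles their integrality conjecture. In the presence of torsion, and for proper actions which are not free, the $L^2$-index is rational on this range, and we identify the primes which can occur in its denominators. On the whole of $K$-theory, the values which occur for a given finitely generated deck group are exactly those of the canonical trace on $K_0$ of its maximal $C^*$-algebra. Their rationality conjecture is therefore equivalent to a statement about groups, and it holds for all foliations as soon as the deck group satisfies the Baum--Connes conjecture. For two families of foliations we obtain the covering theorem with no Baum--Connes hypothesis.
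\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atiyah's covering theorem \cite{At} says that the $L^2$-index of an elliptic operator lifted to a Galois covering equals its index on the base. In particular, a number defined as a difference of von Neumann dimensions is an integer. One can ask for the same when the base is the space of leaves of a foliation. The operator is then transversely elliptic, and its index is a homomorphism on the $K$-theory of the $C^*$-algebra of the foliation \cite{Co,CM,Ko}.

\medskip

Benameur and Heitsch constructed the corresponding $L^2$-index in \cite{BH1}. Let a countable group $\Gamma$ act properly on a foliated manifold $(\hM,\hF)$ of bounded geometry, with monodromy groupoid $\hG$. Their main theorem, \cite[Theorem 4.13]{BH1}, associates a semi-finite spectral triple with a transversely hypo-elliptic operator on a Riemannian bifoliation. By means of the Connes fibration, they deduce for any transversely oriented foliation a transverse $L^2$-signature
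$$
\Sign^{(2)}: K_0\big(C^*(\hG\rtimes\Gamma)\big)\longrightarrow \R,
$$
where the $C^*$-algebra is the maximal one. For a Galois covering $(\hM,\hF)\to(M,\maF)$, this is a map on $K_0(C^*G)$, with $G$ the monodromy groupoid of $\maF$. They prove that the $L^2$-index is integral if $\maF$ is Riemannian, the fundamental groups of the leaves are torsion free, and the maximal Baum--Connes map of $G$ is onto \cite[Theorem 5.21]{BH1}. The proof rests on the local formula of \cite{BH2}, which is established for Riemannian foliations of closed manifolds.\footnote{Theorem 5.17 of \cite{BH1} is stated without the Riemannian hypothesis, but it is deduced from \cite{BH2}, and the introduction of \cite{BH1} presents the general case as a conjecture.} They make two conjectures.

\medskip

\noindent{\bf Integrality conjecture} \cite[Introduction]{BH1}. {\em For any foliation whose leaves have torsion-free fundamental groups and whose maximal Baum--Connes map is onto, $\Sign^{(2)}$ is integer valued.}

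\smallskip

\noindent{\bf Rationality conjecture} \cite[Conjecture 5.1]{BH1}. {\em For any Galois covering of foliations, $\Sign^{(2)}$ is rational valued.}

\medskip

In this paper we prove the first conjecture in a stronger form, and we reduce the second to a question about the group $\Gamma$ alone. Set $\maG=\hG\rtimes\Gamma$ and let $c:\maG\to\Gamma$ be the projection. For a Galois covering, the isotropy groups of $\maG$ are the fundamental groups of the leaves of $\maF$, and $c$ is the monodromy of the covering along the leaves. Let $\maR\subset\Q$ be the ring generated by the numbers $1/|c(H)|$, where $H$ runs over the finite subgroups of the isotropy groups. We call $(\maG,c)$ {\em unramified} if all these $c(H)$ are trivial. This is the case if either $\Gamma$ or the isotropy groups are torsion free.

Every class $\xi\in KK(C^*\maG,\C)$ has an ordinary index map $\Ind_\xi$ and an $L^2$-index map $\Ind^{(2)}_\xi$. These include the index maps of the triples of \cite{BH1} and the transverse signatures (Section \ref{Higher}).

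\medskip

\noindent{\bf Theorem \ref{Atiyah}.} {\em For every $\xi$ and every $x$ in the range of the maximal Baum--Connes map of $\maG$, we have $\Ind_\xi^{(2)}(x)\in\maR$. If $(\maG,c)$ is unramified, then $\Ind^{(2)}_\xi(x)=\Ind_\xi(x)\in\Z$.}

\medskip

The foliation need not be Riemannian, the manifold need not be compact, and the action need not be free. The theorem proves the integrality conjecture. It also proves the rationality conjecture whenever the maximal Baum--Connes map is onto, whatever the torsion. In general no prime can be left out of $\maR$ (Remark \ref{Sharp}).

The maximal Baum--Connes map often fails to be onto, because of property (T). Our second result concerns the whole $K$-theory group. Denote by $\tau$ the canonical trace of the maximal $C^*$-algebra $C^*\Gamma$.

\medskip

\noindent{\bf Theorem \ref{Range}.} {\em Every map $\Ind^{(2)}_\xi$ takes its values in $\tau_*K_0(C^*\Gamma)$. If $\Gamma$ is finitely generated, every element of $\tau_*K_0(C^*\Gamma)$ is a value of $\Sign^{(2)}$ for a $\Gamma$-covering of a closed foliated manifold whose leaves have torsion-free hyperbolic fundamental groups.}

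\medskip

So the rationality conjecture holds for all foliations if $\Gamma$ satisfies the usual, reduced, Baum--Connes conjecture. Integrality holds for all foliations if $\Gamma$ is a limit of torsion-free groups which satisfy it (Corollary \ref{Deck}). The second assertion of the theorem shows that the hypothesis in the integrality conjecture can neither be dropped nor be replaced by its reduced version.

For two families of foliations we prove the covering theorem on the whole $K$-theory group, with no Baum--Connes hypothesis at all. The first consists of the foliations whose groupoid acts properly on some bundle of transverse jets (Theorem \ref{Jets}). It contains the suspensions of the projective actions of discrete subgroups of $SL_{q+1}(\R)$. The second consists of the Lie foliations with compact group, with their holonomy covering (Theorem \ref{Lie}).

\medskip

We do not decide the rationality conjecture in full. By Theorem \ref{Range}, it is equivalent to the inclusion $\tau_*K_0(C^*\Gamma)\subset\Q$ for all countable $\Gamma$. For the reduced algebra this inclusion is false \cite{OA1,Yu}, and integrality fails there even for torsion-free groups \cite{OA2}. The spectral gaps used in those papers are established in the regular representation, so these results do not decide the question for $C^*\Gamma$.

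\medskip

Our proof of Theorem \ref{Atiyah} uses no transverse local index formula. We lift the transverse index to $K_0(C^*\Gamma)$, and show that this lift carries the range of the Baum--Connes map of $\maG$ into that of $\Gamma$, with control of the stabilizers (Theorem \ref{Transfer}). Reading the $L^2$-index off a $C^*\Gamma$-valued index is a familiar idea for manifolds, see \cite{Sch}. For groups, rationality on the range of the assembly map is L\"uck's theorem \cite{Lu}. Apart from \cite{BH2}, the closest work we know is that of Antonini, Azzali and Skandalis \cite{AAS1,AAS2}. Their results on the class of $\tau$ in $KK$-theory with real coefficients give the equality in Theorem \ref{Atiyah} for transformation groupoids $X\rtimes\Gamma$ with $\Gamma$ torsion free.

\section{Notations and preliminaries}

\subsection{Groupoids and assembly maps}

As in \cite{BH1}, all groupoids are Hausdorff. They are also second countable and endowed with Haar systems. Throughout, $\maG$ is a Lie groupoid with unit space $X$ and discrete isotropy groups, and $c:\maG\to\Gamma$ is a continuous homomorphism to a countable discrete group. The ring $\maR$ and the term {\em unramified} are defined as in the introduction.

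Crossed products are maximal unless they carry the subscript $r$, and tensor products are minimal. We denote by $u_g$ the canonical unitaries of $C^*\Gamma$, by $\lambda$ the left regular representation, and by $\epsilon:C^*\Gamma\to\C$ the trivial representation. Traces are extended to matrices without normalization.

Let $j:KK^{\maG}(A,B)\to KK(A\rtimes\maG,B\rtimes\maG)$ be the descent map \cite{LG}. Let $Z$ be a locally compact proper $\maG$-space with compact quotient, and set $\maK=Z\rtimes\maG$. There is a nonnegative $\chi\in C_c(Z)$ such that $\chi^2\circ s$ has integral $1$ over each range fibre of $\maK$. The function
\begin{equation}\label{cutoff}
p(\kappa)=\chi(r(\kappa))\,\chi(s(\kappa))
\end{equation}
is then a projection in $C_c(\maK)\subset C^*\maK=C_0(Z)\rtimes\maG$. The range of the maximal Baum--Connes map $\mu_\maG$ consists of the classes
\begin{equation}\label{assembly}
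[p]\otimes_{C^*\maK}j(y)\in K_0(C^*\maG),\qquad y\in KK^\maG(C_0(Z),C_0(X)),
\end{equation}
as $Z$ varies \cite{Tu1}. It contains the indices of leafwise elliptic operators. The map $\mu_\maG$ is compatible with Morita equivalence, and it is an isomorphism if $\maG$ is amenable \cite{Tu2}.

For the group $\Gamma$ we also use the description of the assembly map in \cite{BCH}. Let $Y$ be a proper cocompact $\Gamma$-space and $A$ a $C^*$-algebra with trivial action. Consider an equivariant Kasparov $(C_0(Y),A)$-module of the form $(\maE,0)$. Its image under $\mu_\Gamma$ is the class of the completion of $C_c(Y)\maE$ for the operations
\begin{equation}\label{BCH}
\zeta\cdot(a\otimes u_h)=h^{-1}(\zeta a),\qquad
\langle\zeta,\zeta'\rangle_\Gamma=\sum_{h\in\Gamma}\langle\zeta,h\zeta'\rangle\otimes u_h .
\end{equation}
Since descent is multiplicative, $\mu_\Gamma(\theta\otimes_A\eta)=\mu_\Gamma(\theta)\otimes_A\eta$ for $\theta\in KK^\Gamma(C_0(Y),A)$ and $\eta\in KK(A,\C)$.

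\subsection{The semi-finite triple of a proper action}\label{Triple}

Let $\Gamma$ act on the right on $(\hM,\hF)$ as in \cite[Section 4]{BH1}. The groupoid $\maG=\hG\rtimes\Gamma$ has unit space $\hM$, and
$$
r(\widehat\gamma,g)=r(\widehat\gamma),\qquad s(\widehat\gamma,g)=s(\widehat\gamma)g,\qquad c(\widehat\gamma,g)=g .
$$
Let $\maH$ be the graded space of $L^2$-sections of a Hermitian bundle which is equivariant under holonomy and under $\Gamma$. It carries a representation $\pi$ of $C^*\hG$ and a unitary representation $U$ of $\Gamma$. Together they define a representation of $C^*\maG$, also denoted $\pi$, with $\pi(f\delta_g)=\pi(f)U_g$.

We call an odd self-adjoint $\Gamma$-invariant operator $\hD$ on $\maH$ {\em admissible} if, for all $f\in C_c^\infty(\hG)$, the operator $\pi(f)$ preserves its domain, $[\hD,\pi(f)]$ is bounded, and $\pi(f)(\hD+i)^{-1}$ is compact. Such an operator defines a class $[\hD]\in KK(C^*\maG,\C)$. The invariant transversely hypo-elliptic operators treated in \cite[Theorems 4.13 and 4.17]{BH1} are admissible, and this is the only property of them which we need for Theorem \ref{Atiyah}.

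The semi-finite triple of \cite{BH1} acts on $\maH\otimes\ell^2\Gamma$. Its von Neumann algebra $\maN$ is generated by $B(\maH)\otimes1$ and the unitaries $U_g\otimes\lambda_g$. Hence its data are
\begin{equation}\label{data}
\maN=B(\maH)\,\overline\otimes\,\lambda(\Gamma)'',\qquad \TR=\Tr\otimes\tau,\qquad
\widehat\pi(f\delta_g)=\pi(f)U_g\otimes\lambda_g,\qquad \hD_\rtimes=\hD\otimes1 .
\end{equation}
Its index map $K_0(C^*\maG)\to\R$ is given by the Breuer index, see \cite{BF,CGRS}.

For a general transversely oriented foliation, let $P\to\hM$ be the Connes fibration of metrics on the normal bundle. We keep the orientation and parity conventions of \cite{BH1}. The groupoid of the lifted foliation, crossed by $\Gamma$, is $P\rtimes\maG$. The Thom map of \cite{Co} is the product with $j(\beta)$, where $\beta\in KK^\maG(C_0(\hM),C_0(P))$ is the dual Dirac class along the fibres. By definition, $\Sign^{(2)}$ is the Thom map followed by the semi-finite index of the Connes--Moscovici signature operator $\hD_P$ on $P$. We denote by $\Sign$ the Thom map followed by the ordinary index of $\hD_P$.

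\subsection{Index theory of proper cocompact actions}\label{Quoted}

Let $Y$ be a proper $\Gamma$-CW complex with finitely many orbits of cells. Set $K_0^\Gamma(Y)=KK^\Gamma(C_0(Y),\C)$. We use the following three results.

\begin{enumerate}
\item[(A)] \cite{BHS} Every class in $K_0^\Gamma(Y)$ has the form $\phi_*[D_E]$. Here $\phi:W\to Y$ is an equivariant map from a proper cocompact even-dimensional spin$^c$ $\Gamma$-manifold, and $D_E$ is the Dirac operator of $W$ with coefficients in an equivariant bundle $E$.

\item[(B)] \cite{Ka,WW} For such $W$ and $E$,
$$
\epsilon_*\mu_\Gamma[D_E]=\sum_{(g)}I_g(E),\qquad \tau_*\mu_\Gamma[D_E]=I_1(E),\qquad
I_g(E)=\int_{W^g}\alpha_g\wedge\ch_g(E).
$$
The sum runs over the finitely many conjugacy classes with $W^g\neq\emptyset$. The form $\alpha_g$ includes a cutoff function for the centralizer of $g$, and does not depend on $E$. The equivariant Chern character form $\ch_g(E)$ is even and multiplicative under tensor products. Its component of degree zero is the trace of $g$ on the fibre.

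\item[(C)] \cite[Theorem 2.7]{LO} Suppose given representations $V_H$ of the subgroups $H$ of the stabilizers of $Y$, compatible up to isomorphism with restriction and conjugation. Then there are an integer $k\geq1$ and a $\Gamma$-vector bundle on $Y$ whose fibre at each point $y$ is isomorphic to $(V_{\Gamma_y})^{\otimes k}$.
\end{enumerate}

\section{The higher transverse index}\label{Higher}

\subsection{The coaction and descent}

Let $A$ be a separable $\maG$-algebra. A section $a\in C_c(\maG,r^*A)$ has {\em degree} $g$ if it is supported in $c^{-1}(g)$. Every $a$ is a finite sum of its homogeneous components $a_g$, and degrees multiply under convolution. So
$$
\delta_A(a)=\sum_{g\in\Gamma}a_g\otimes u_g
$$
is a $*$-homomorphism. It is continuous for the inductive limit topology, since $c$ takes finitely many values on a compact set. By the disintegration theorem \cite{MW}, it extends to $\delta_A:A\rtimes\maG\to(A\rtimes\maG)\otimes C^*\Gamma$. We omit the subscript when $A$ is clear.

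\begin{definition}
For $\xi\in KK(A\rtimes\maG,\C)$ and $x\in K_0(A\rtimes\maG)$, set
$$
\Ind^\Gamma_\xi(x)=\delta_*(x)\otimes_{A\rtimes\maG}\xi\in K_0(C^*\Gamma),\qquad
\Ind^{(2)}_\xi=\tau_*\circ\Ind_\xi^\Gamma,\qquad
\Ind_\xi=\epsilon_*\circ\Ind_\xi^\Gamma .
$$
\end{definition}

As $(\id\otimes\epsilon)\circ\delta=\id$, the integer $\Ind_\xi(x)$ is the usual pairing of $x$ with $\xi$.

\begin{lemma}\label{Descent}
Let $y\in KK^\maG(A,B)$, $\xi\in KK(B\rtimes\maG,\C)$ and $x\in K_0(A\rtimes\maG)$. Then
$$
\Ind_\xi^\Gamma\big(x\otimes j(y)\big)=\Ind^\Gamma_{j(y)\otimes\xi}(x).
$$
\end{lemma}

\begin{proof}
By associativity of the Kasparov product, it suffices to show that
$$
j(y)\otimes[\delta_B]=[\delta_A]\otimes\big(j(y)\otimes1_{C^*\Gamma}\big).
$$
Let $(\maE,F)$ represent $y$. The class $j(y)$ is represented by a completion $\widetilde\maE$ of $C_c(\maG,r^*\maE)$, with the operator $(\widetilde F\zeta)(\gamma)=F_{r(\gamma)}\zeta(\gamma)$. This operator preserves degrees. If $\zeta$ and $\zeta'$ have degrees $g$ and $h$, then $\langle\zeta,\zeta'\rangle$ has degree $g^{-1}h$.

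Set $B'=(B\rtimes\maG)\otimes C^*\Gamma$, and define
$$
T:\widetilde\maE\otimes_{\delta_B}B'\longrightarrow\widetilde\maE\otimes C^*\Gamma,\qquad
T(\zeta\otimes w)=(\zeta\otimes u_g)\,w\quad\text{for $\zeta$ of degree $g$}.
$$
For $\zeta,\zeta'$ as above,
$$
\langle T(\zeta\otimes w),T(\zeta'\otimes w')\rangle=w^*\big(\langle\zeta,\zeta'\rangle\otimes u_{g^{-1}h}\big)w'=w^*\,\delta_B(\langle\zeta,\zeta'\rangle)\,w'.
$$
So $T$ is isometric. It has dense range, hence is unitary. It intertwines the two operators $\widetilde F\otimes1$. If $a\in C_c(\maG,r^*A)$ has degree $k$, then $a\zeta$ has degree $kg$, so $T$ intertwines $a\otimes 1$ with $a\otimes u_k=\delta_A(a)$. Thus the two Kasparov modules are isomorphic.
\end{proof}

\subsection{The semi-finite triple vs the higher index}

We return to the setting of Section \ref{Triple}.

\begin{proposition}\label{Comparison}
If $\hD$ is admissible, the index map of the semi-finite triple \eqref{data} is $\Ind^{(2)}_{[\hD]}$. Moreover, $\Sign^{(2)}=\Ind^{(2)}_\xi$ and $\Sign=\Ind_\xi$ for the class $\xi=j(\beta)\otimes[\hD_P]\in KK(C^*\maG,\C)$.
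\end{proposition}

\begin{proof}
Replace $(\maH,\pi,\hD)$ by its usual double, in which the representation is $\pi\oplus0$ and the operator is invertible. This changes neither index. Let $F=\hD|\hD|^{-1}$, so that $F^2=1$ and $[F,\pi(a)]$ is compact for all $a\in C^*\maG$.

Write $x=[e]-[e_0]$, where $e$ is a projection in a matrix algebra over the unitalization of $C^*\maG$ and $e_0$ is its scalar part. We suppress the matrix indices. Set $e'=(\pi\otimes\id)\delta(e)$, a projection on the Hilbert module $\maH\otimes C^*\Gamma$. It commutes with $F\otimes1$ modulo $\K(\maH)\otimes C^*\Gamma$. So $e'(F^+\otimes1)e'$ is a Fredholm operator between Hilbert modules, and its index in $K_0(C^*\Gamma)$ is the Kasparov product $\Ind^\Gamma_{[\hD]}(x)$.

The representation $\lambda$ induces a homomorphism from the adjointable operators on $\maH\otimes C^*\Gamma$ to $\maN$. It sends $\K(\maH)\otimes C^*\Gamma$ into the ideal of $\TR$-compact operators. On $K_0(\K(\maH)\otimes C^*\Gamma)$, it pulls $\TR_*$ back to $\tau_*$. By \eqref{data}, it sends $e'$ to $\widehat\pi(e)$ and $F\otimes1$ to the phase of $\hD_\rtimes$. The Breuer index is the composition of $\TR_*$ with the boundary map for the $\TR$-compact operators. The first assertion now follows from the naturality of the boundary map.

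For the second, apply the first to $P\rtimes\maG$ and $\hD_P$, and then use Lemma \ref{Descent} with $y=\beta$.
\end{proof}

\subsection{Galois coverings}

Let $\varpi:(\hM,\hF)\to(M,\maF)$ be a Galois $\Gamma$-covering of foliations of bounded geometry. Then $\maG$ is Morita equivalent to the monodromy groupoid $G$ of $\maF$. By lifting loops, the isotropy group at a point over a leaf $L$ is identified with $\pi_1L$, and $c$ with the composition $\pi_1L\to\pi_1M\to\Gamma$.

Choose a uniformly locally finite cover of $M$ by small balls, and lift each ball once to $\hM$. This yields a $C^\infty$-bounded function $\varrho\geq0$, supported in the lifted balls, with $\sum_g g^*\varrho^2=1$. By \cite[Proposition 5.3]{BH1}, the Morita isomorphism $K_0(C^*G)\simeq K_0(C^*\maG)$ is induced by
$$
\Phi(k)(\widehat\gamma,g)=k(\varpi\widehat\gamma)\,\varrho(r(\widehat\gamma))\,\varrho(s(\widehat\gamma)g).
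$$
We identify the two groups by $\Phi_*$. The next lemma shows that $\Ind_{[\hD]}$ is the index of the operator downstairs. It is the analogue, for the trivial representation, of \cite[Theorem 5.20]{BH1}.

\begin{lemma}\label{Downstairs}
Let $\hD$ be an admissible operator as in \cite[Theorem 5.15]{BH1}. So $\hD$ is $C^\infty$-bounded of order one, has finite propagation, and is essentially self-adjoint on compactly supported smooth sections. If $D$ is the induced operator on $M$, then $\Phi^*[\hD]=[D]$ in $KK(C^*G,\C)$.
\end{lemma}

\begin{proof}
The map $Jv=\varrho\,\varpi^*v$ is an isometry from the $L^2$-sections on $M$ into $\maH$. Its adjoint multiplies by $\varrho$ and sums over the fibres. The formula for $\Phi$ therefore gives $\pi(\Phi(k))=J\pi_M(k)J^*$, where $\pi_M$ is the representation downstairs.

On compactly supported smooth sections, $\hD J-JD=[\hD,\varrho]\,\varpi^*$. The commutator is bounded, and is supported in a bounded neighborhood of $\Supp\varrho$. By bounded geometry, this neighborhood meets each fibre of $\varpi$ in a bounded number of points. So $\hD J-JD$ is bounded. It follows that $\hD$ is a bounded perturbation of $JDJ^*\oplus D'$, where $D'$ acts on the orthogonal complement of the range of $J$. The representation $\pi\circ\Phi$ vanishes on this complement.
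\end{proof}

Applied on the Connes fibration, the lemma identifies $\Sign$ with the Connes--Moscovici signature of $(M,\maF)$. We also record the case of codimension zero, where the transverse operator is $0$.

\begin{lemma}\label{OneLeaf}
Let $M$ be closed and foliated by a single leaf, and let $\hM$ be the connected covering defined by an epimorphism $f:\Lambda=\pi_1M\to\Gamma$. Then $K_0(C^*G)\simeq K_0(C^*\Lambda)$, and under this isomorphism $\Sign^{(2)}=\tau_*\circ f_*$ and $\Sign=\epsilon_*$.
\end{lemma}

\begin{proof}
The groupoid $\maG$ is transitive with isotropy group $\Lambda$. Choose a Borel family of arrows of $\hG\subset\maG$ from a base point to the points of $\hM$. By \cite[Theorem 3.1]{MRW}, it identifies $C^*\maG$ with $\K(L^2\hM)\otimes C^*\Lambda$, and $\pi$ becomes $\id\otimes\epsilon$. Since $c$ is trivial on the chosen arrows, $\delta$ is induced by $u_l\mapsto u_l\otimes u_{f(l)}$. Hence the higher index is $f_*$.
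\end{proof}

\section{The Atiyah theorem}

\subsection{From the groupoid to the group}

The main step is the following.

\begin{theorem}\label{Transfer}
Let $\xi\in KK(C^*\maG,\C)$, and let $x$ be in the range of $\mu_\maG$. There are a proper $\Gamma$-CW complex $Y'$ with finitely many orbits of cells, and a class $z\in K_0^\Gamma(Y')$, such that
$$
\Ind^\Gamma_\xi(x)=\mu_\Gamma(z).
$$
Every stabilizer of $Y'$ is conjugate to a subgroup of $c(H)$, for some finite subgroup $H$ of an isotropy group of $\maG$.
\end{theorem}

\begin{proof}
Write $x=[p]\otimes j(y)$ as in \eqref{assembly}. Set $\maK=Z\rtimes\maG$ and $A=C^*\maK$, and denote again by $c$ the induced homomorphism on $\maK$. The groupoid $\maK$ is proper, so $A$ is nuclear. Its isotropy groups are compact subgroups of those of $\maG$, hence are finite. By Lemma \ref{Descent},
\begin{equation}\label{reduce}
\Ind^\Gamma_\xi(x)=[\delta(p)]\otimes_A\eta,\qquad\text{where }\eta=j(y)\otimes\xi\in KK(A,\C).
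\end{equation}
We show that $[\delta(p)]$ lies in the range of the assembly map of $\Gamma$ with coefficients in $A$.

\smallskip

{\em A proper $\Gamma$-space.} Let $\maK$ act on $Z\times\Gamma$ by $\kappa\cdot(s(\kappa),g)=(r(\kappa),c(\kappa)g)$. This action is proper. So the quotient $Y$ is locally compact and Hausdorff, and the quotient map is open. In particular, every compact subset of $Y$ lies in the image $[C\times S]$ of a set $C\times S$, with $C$ compact and $S$ finite.

The group $\Gamma$ acts on $Y$ by $h\cdot[w,g]=[w,gh^{-1}]$, and $Y/\Gamma=Z/\maK$ is compact. If $h\cdot[C\times S]$ meets $[C\times S]$, then $h^{-1}\in S^{-1}c(\maK_C^C)S$. This set is finite because $\maK_C^C$ is compact. So the action is proper. The stabilizer of $[w,g]$ is $g^{-1}c(\maK_w^w)g$.

\smallskip

{\em An equivariant cycle.} Consider the Hilbert $A$-module $A\otimes\ell^2\Gamma$, and write $e_g$ for the standard basis of $\ell^2\Gamma$. The algebra $A$ acts on it by $\widetilde\delta=(\id\otimes\lambda)\circ\delta$. The group $\Gamma$ acts by $h(b\otimes e_g)=b\otimes e_{gh^{-1}}$, and these two actions commute.

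For $\varphi\in C_0(Y)$ and $g\in\Gamma$, the bounded continuous function $\varphi_g(w)=\varphi[w,g]$ on $Z$ is a multiplier of $A$. Set
$$
m(\varphi)(b\otimes e_g)=\varphi_g\,b\otimes e_g .
$$
Since $(h\cdot\varphi)_g=\varphi_{gh}$, the representation $m$ is $\Gamma$-equivariant. If $c(\kappa)=h$, then $\varphi_{hg}(r(\kappa))=\varphi_g(s(\kappa))$. Thus $\varphi_{hg}\,a=a\,\varphi_g$ for every $a\in C_c(\maK)$ of degree $h$. This says that $m(\varphi)$ commutes with $\widetilde\delta(A)$.

Suppose that $\varphi$ has compact support. By properness, $\varphi_g$ vanishes on $\Supp\chi$ for all but finitely many $g$. Also $p$ has finitely many nonzero homogeneous components. By \eqref{cutoff}, $m(\varphi)\widetilde\delta(p)$ is therefore a finite matrix with entries in $A$, and in particular is compact. So the module
$$
\maE=\widetilde\delta(p)\,(A\otimes\ell^2\Gamma),
$$
with the representation $m$ and the zero operator, defines a class $\theta\in KK^\Gamma(C_0(Y),A)$.

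\smallskip

{\em Its index.} Let $\maE_0\subset A\otimes\ell^2\Gamma$ be the space of finitely supported vectors. We claim that $C_c(Y)\maE=\widetilde\delta(p)\maE_0$. The inclusion of the left side in the right holds because $m(\varphi)\widetilde\delta(p)$ is a finite matrix and the two factors commute. Conversely, if $\zeta\in\maE_0$, then $\widetilde\delta(p)\zeta$ is supported in a finite set $S\subset\Gamma$. It is fixed by $m(\varphi)$ as soon as $\varphi=1$ on $[\Supp\chi\times S]$. This proves the claim.

Now identify $\maE_0$ with a dense subspace of $A\otimes C^*\Gamma$ by $b\otimes e_g\mapsto b\otimes u_g$. The operations \eqref{BCH} become
$$
(b\otimes e_g)\cdot(a\otimes u_h)=ba\otimes e_{gh},\qquad
\langle b\otimes e_g,\,b'\otimes e_{g'}\rangle_\Gamma=b^*b'\otimes u_{g^{-1}g'} .
$$
These are the operations of the standard module $A\otimes C^*\Gamma$, and $\widetilde\delta(p)$ becomes left multiplication by $\delta(p)$. Hence the completion of $C_c(Y)\maE$ is $\delta(p)(A\otimes C^*\Gamma)$, that is, $\mu_\Gamma(\theta)=[\delta(p)]$. With \eqref{reduce}, we get
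$$
\Ind_\xi^\Gamma(x)=\mu_\Gamma(\theta\otimes_A\eta),\qquad \theta\otimes_A\eta\in KK^\Gamma(C_0(Y),\C).
$$

\smallskip

{\em Passing to a complex.} As $Y$ is proper and cocompact, it is covered by finitely many invariant open sets $O_1,\dots,O_l$ with equivariant maps $O_i\to\Gamma/H_i$, where each $H_i$ is the stabilizer of a point of $Y$. An invariant partition of unity then gives an equivariant map from $Y$ to the join $\Gamma/H_1*\dots*\Gamma/H_l$. Each stabilizer of the join is conjugate to a subgroup of some $H_i$. By cocompactness, the map takes its values in a subcomplex $Y'$ with finitely many orbits of cells, and it is proper. Take for $z$ the image of $\theta\otimes_A\eta$ in $K_0^\Gamma(Y')$.
\end{proof}

\subsection{Integrality and rationality}

The next proposition is a form of the theorems of Atiyah \cite{At} and L\"uck \cite{Lu}. We give a proof because we need to invert only the orders of the stabilizers which actually occur.

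\begin{proposition}\label{Group}
Let $Y$ be a proper $\Gamma$-CW complex with finitely many orbits of cells, and let $n$ be the least common multiple of the orders of its stabilizers. For every $z\in K_0^\Gamma(Y)$, we have $\tau_*\mu_\Gamma(z)\in\Z[1/n]$. If $n=1$, then $\tau_*\mu_\Gamma(z)=\epsilon_*\mu_\Gamma(z)$.
\end{proposition}

\begin{proof}
Write $z=\phi_*[D_E]$ as in (A) of Section \ref{Quoted}. If $n=1$, then $\Gamma$ acts freely on $W$, and (B) gives the equality.

In general, apply (C) to the representations $V_H=\C[H]^{\oplus n/|H|}$. They are compatible, since their characters equal $n$ at the identity and vanish elsewhere. Pulling back by $\phi$, we get an equivariant bundle $V$ on $W$ of rank $N=n^k$, such that every $g\neq1$ has trace zero on the fibres over $W^g$. Give it a smooth structure and an invariant connection.

Choose $d$ with $\dim W\leq2d$, and set
$$
Q(t)=1-(1-t^{d+1})^{d+1}=\sum_i a_it^i\in\Z[t].
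$$
Then $Q$ is divisible by $t^{d+1}$, and $Q-1$ is divisible by $(t-1)^{d+1}$. The component of degree zero of the even form $\ch_g(V)/N$ is $0$ if $g\neq1$, and is $1$ if $g=1$. An even form with no component of degree zero has vanishing $(d+1)$-st power. So $Q(\ch_g(V)/N)$ is $0$ for $g\neq1$, and is $1$ for $g=1$. By (B),
$$
\sum_i \frac{a_i}{N^{i}}\;\epsilon_*\mu_\Gamma[D_{E\otimes V^{\otimes i}}]
=\sum_{(g)}\int_{W^g}\alpha_g\wedge\ch_g(E)\wedge Q\Big(\frac{\ch_g(V)}N\Big)
=I_1(E)=\tau_*\mu_\Gamma(z).
$$
The left side lies in $\Z[1/n]$, because $\epsilon_*$ is integer valued.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{Atiyah}
For every $\xi\in KK(C^*\maG,\C)$ and every $x$ in the range of $\mu_\maG$, we have $\Ind^{(2)}_\xi(x)\in\maR$. If $(\maG,c)$ is unramified, then $\Ind^{(2)}_\xi(x)=\Ind_\xi(x)\in\Z$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{Group} to the complex $Y'$ and the class $z$ of Theorem \ref{Transfer}. The order of each stabilizer of $Y'$ divides some $|c(H)|$. So $\Z[1/n]\subset\maR$, and $n=1$ in the unramified case.
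\end{proof}

\begin{corollary}\label{Conjectures}
Let $(\hM,\hF)\to(M,\maF)$ be a Galois $\Gamma$-covering of foliations of bounded geometry, and assume that the maximal Baum--Connes map of $G$ is onto. Then $\Sign^{(2)}$ takes its values in $\maR\subset\Q$, and so does the index of the semi-finite triple of any admissible operator.

If every element of finite order in the fundamental group of a leaf has trivial image in $\Gamma$, then these $L^2$-indices equal the corresponding ordinary indices on $M$. In particular, the integrality conjecture is true.
\end{corollary}

\begin{proof}
The map $\mu_\maG$ is onto by Morita invariance. Combine Theorem \ref{Atiyah} with Proposition \ref{Comparison} and Lemma \ref{Downstairs}.
\end{proof}

For some coverings, the reduced conjecture is enough.

\begin{corollary}\label{Reduced}
Let $\maG=\hG\rtimes\Gamma$ with $\hG$ amenable, and assume that the reduced Baum--Connes map of $\maG$ is onto. Then every map $\Ind^{(2)}_\xi$ takes its values in $\maR$ on the whole of $K_0(C^*\maG)$.
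\end{corollary}

\begin{proof}
By Fell's absorption principle, $(\id\otimes\lambda)\circ\delta$ factors through $C^*\hG\rtimes_r\Gamma$. This algebra is $C^*_r\maG$, since $\hG$ is amenable. As $\tau$ factors through $\lambda$, the number $\Ind_\xi^{(2)}(x)$ depends only on the image of $x$ in $K_0(C^*_r\maG)$. By hypothesis, this is also the image of a class in the range of $\mu_\maG$. Apply Theorem \ref{Atiyah} to that class.
\end{proof}

This applies to the universal covering of a foliated bundle with simply connected fibre, where $\hG$ is Morita equivalent to the fibre.

\begin{remark}\label{Sharp}
In the situation of Lemma \ref{OneLeaf}, let $H\subset\Lambda$ be a finite subgroup. The class of the projection $|H|^{-1}\sum_{l\in H}u_l$ lies in the range of the assembly map. Its ordinary index is $1$ and its $L^2$-index is $1/|f(H)|$. So no prime can be left out of $\maR$, and the equality of the two indices needs the unramified hypothesis. By Roy's example \cite{Ro}, the ring $\maR$ cannot be replaced by the additive group generated by the numbers $1/|c(H)|$.
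\end{remark}

\section{Beyond the range of the Baum--Connes map}

\subsection{The rationality conjecture and the deck group}

\begin{theorem}\label{Range}
\begin{enumerate}
\item For every $(\maG,c)$ and every $\xi$, the range of $\Ind^{(2)}_\xi$ lies in $\tau_*K_0(C^*\Gamma)$.
\item Let $\Gamma$ be finitely generated and $t\in\tau_*K_0(C^*\Gamma)$. Then $t$ is a value of $\Sign^{(2)}$ for a connected $\Gamma$-covering of a closed manifold which is foliated by a single leaf and has torsion-free hyperbolic fundamental group.
\item The rationality conjecture holds if and only if $\tau_*K_0(C^*\Gamma)\subset\Q$ for every countable group $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This holds because $\Ind^{(2)}_\xi=\tau_*\circ\Ind^\Gamma_\xi$.

(2) Write $t=\tau_*(y)$. The group $\Gamma$ is a direct limit of finitely presented groups which map onto it. Both the maximal $C^*$-algebra and $K_0$ commute with direct limits. So $y$ lifts to $K_0(C^*\Pi)$ for an epimorphism $\Pi\to\Gamma$ with $\Pi$ finitely presented.

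By Ollivier and Wise \cite{OW}, there is an exact sequence $1\to N\to\Lambda\to\Pi\to1$ in which $\Lambda$ is torsion free and hyperbolic and $N$ has property (T). Let $p_N\in C^*N\subset C^*\Lambda$ be the Kazhdan projection. In any unitary representation of $\Lambda$, it is the projection onto the $N$-invariant vectors. Since $N$ is normal, $p_N$ is central in $C^*\Lambda$. The representations of $p_NC^*\Lambda$ are exactly those of $\Pi$, so the map $p_NC^*\Lambda\to C^*\Pi$ is an isomorphism. Hence $y$ lifts to $K_0(C^*\Lambda)$. Take a closed manifold with fundamental group $\Lambda$, and apply Lemma \ref{OneLeaf}.

(3) Every class in $K_0(C^*\Gamma)$ comes from a finitely generated subgroup, and inclusions of subgroups preserve the canonical trace. So (3) follows from (1), (2) and Proposition \ref{Comparison}.
\end{proof}

\begin{remark}
Take $\Gamma$ finite and nontrivial in (2). We get a torsion-free Riemannian foliation for which $\Sign^{(2)}$ takes the value $1/|\Gamma|$. Its reduced Baum--Connes map is an isomorphism by \cite{MY}. So the surjectivity of the maximal map can neither be dropped from Corollary \ref{Conjectures} nor be replaced by that of the reduced map. Kazhdan projections are, of course, the classical obstruction to maximal surjectivity.
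\end{remark}

Let $\mathcal C$ be the class of torsion-free countable groups whose reduced Baum--Connes map is onto. A group is {\em locally embeddable} in $\mathcal C$ if each finite subset $S$ admits an injection $\iota$ into a group of $\mathcal C$, with $\iota(gh)=\iota(g)\iota(h)$ whenever $g,h,gh\in S$.

\begin{corollary}\label{Deck}
The following hold for every $(\maG,c)$ and every $\xi$, on the whole of $K_0(C^*\maG)$. In particular they hold for $\Sign^{(2)}$, for every foliation with a proper action of $\Gamma$.
\begin{enumerate}
\item If the reduced Baum--Connes map of $\Gamma$ is onto, then $\Ind_\xi^{(2)}$ takes its values in the ring generated by the inverses of the orders of the finite subgroups of $\Gamma$.
\item If $\Gamma$ is locally embeddable in $\mathcal C$, then $\Ind^{(2)}_\xi$ is integer valued.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{Range}, it suffices to prove both statements for $\tau_*(y)$, where $y\in K_0(C^*\Gamma)$.

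(1) The trace $\tau$ factors through $C^*_r\Gamma$. So $\tau_*(y)=\tau_*\mu_\Gamma(z)$ for some class $z$, and Proposition \ref{Group} applies.

(2) Write $y=f_*(y')$, where $f:\Pi\to\Gamma$ is a homomorphism from a finitely presented group. Let $T\subset\Pi$ be finite, and choose words representing its elements. Let $S\subset\Gamma$ consist of the identity, the images of the generators and their inverses, and the images of all initial segments of these words and of the relators. An injection $\iota$ of $S$ as above defines a homomorphism $f_T:\Pi\to\Gamma_T$ with $\Gamma_T\in\mathcal C$. For $g\in T$, we have $f_T(g)=1$ if and only if $f(g)=1$.

As $T$ exhausts $\Pi$, the tracial states $\tau\circ f_T$ on $C^*\Pi$ therefore converge weakly to $\tau\circ f$. By (1), each of them takes an integer value on $y'$. So $\tau_*(y)$ is a limit of integers.
\end{proof}

Part (2) covers all direct limits of torsion-free hyperbolic groups. By \cite{Ol}, these include Osajda's graphical small cancellation groups containing expanders \cite{Os}. Note that the argument uses the maximal completion in an essential way, since the states $\tau\circ f_T$ need not be continuous for the reduced norm.

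\subsection{The covering theorem without a Baum--Connes hypothesis}

Let $\maG=\hG\rtimes\Gamma$ be as in Section \ref{Triple}, and let $q$ be the codimension. For $k\geq1$, denote by $J^k\to\hM$ the bundle of transverse frames of order $k$. Its points are the $k$-jets at $0$ of local diffeomorphisms from $\R^q$ to the local leaf spaces. The groupoid $\maG$ acts on $J^k$ through the holonomy and the action of $\Gamma$.

\begin{theorem}\label{Jets}
Assume that $P\rtimes\maG$ is amenable. This holds if $\maG$ acts properly on $J^k$ for some $k$. Then $\Sign^{(2)}$ takes its values in $\maR$ on the whole of $K_0(C^*\maG)$. If $(\maG,c)$ is unramified, then $\Sign^{(2)}=\Sign$.
\end{theorem}

\begin{proof}
By Tu's theorem \cite{Tu2}, the maximal Baum--Connes map of $P\rtimes\maG$ is onto. The isotropy groups of $P\rtimes\maG$ are subgroups of those of $\maG$. So both conclusions follow from Theorem \ref{Atiyah}, applied to $P\rtimes\maG$, to the class $[\hD_P]$, and to the images of the Thom map.

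Suppose now that $\maG$ acts properly on $J^k$. We check amenability in the form of approximate invariant continuous means \cite{ADR}. A cutoff function on $J^k$ gives a continuous equivariant family of probability measures $(m_w)_{w\in J^k}$ on the range fibres of $\maG$.

The map $J^k\to P$ is a principal bundle. Its group $S$ consists of the $k$-jets with orthogonal linear part, and its action commutes with that of $\maG$. The group $S$ has a nilpotent normal subgroup with quotient $O(q)$, so it is amenable. Choose compactly supported probability measures $\nu^i$ on $S$ with $\|s\nu^i-\nu^i\|\to0$ uniformly for $s$ in compact sets. Choose also local sections $\sigma_\alpha$ of $J^k\to P$, and a subordinate locally finite partition of unity $(\phi_\alpha)$ with compact supports. For $b\in P$, set
$$
m^i_b=\sum_\alpha\phi_\alpha(b)\int_S m_{\sigma_\alpha(b)s}\,d\nu^i(s).
$$
Let $(b,\gamma)$ vary in a compact subset of $P\rtimes\maG$. Whenever $\phi_\alpha(b)\phi_{\alpha'}(\gamma b)\neq0$, we have $\gamma\sigma_\alpha(b)=\sigma_{\alpha'}(\gamma b)s$ with $s$ in a fixed compact subset of $S$. Hence $\|\gamma m^i_b-m^i_{\gamma b}\|\to0$ uniformly on compact sets.
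\end{proof}

Here is a family of examples. Let $q$ be a positive multiple of $4$, and let $\Lambda$ be an infinite, finitely presented, discrete subgroup of $SL_{q+1}(\R)$. Suspend its action on the sphere $S^q$ of rays over a closed manifold with fundamental group $\Lambda$. The resulting foliation is not Riemannian. The group $SL_{q+1}(\R)$ acts transitively on the bundle of metrics on $TS^q$, with amenable stabilizer $SO(q)\ltimes\R^q$. So the discrete subgroup $\Lambda$ acts amenably on this bundle \cite{ADR}, and $P\rtimes\maG$ is amenable by Morita invariance. Thus the rationality conjecture holds for all Galois coverings of this foliation, and $\Sign^{(2)}=\Sign$ if $\Lambda$ is torsion free. Nothing about the Baum--Connes map of $\Lambda$ is used.

\medskip

Our last result concerns Riemannian foliations. It needs no hypothesis on torsion.

\begin{theorem}\label{Lie}
Assume that $\Gamma$ is a subgroup of a compact Lie group $K$, and that there is a continuous map $d:X\to K$ with $d(r(\gamma))=c(\gamma)\,d(s(\gamma))$ for all $\gamma\in\maG$. Then $\Ind^{(2)}_\xi=\Ind_\xi$ on the whole of $K_0(C^*\maG)$, for every $\xi$.

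In particular, this holds for any Lie foliation with compact group $K$, and the covering defined by its holonomy homomorphism $\pi_1M\to K$.
\end{theorem}

\begin{proof}
Let $v:K\to U(N)$ be a continuous representation, and set
$$
\delta_v=(\id\otimes v)\circ\delta:C^*\maG\longrightarrow M_N(C^*\maG).
$$
The function $w=v\circ d$ is a unitary multiplier of $M_N(C^*\maG)$. For $a\in C_c(\maG)$,
$$
\big(w(a\otimes1)w^*\big)(\gamma)=a(\gamma)\,v(d(r(\gamma)))\,v(d(s(\gamma)))^{-1}=a(\gamma)\,v(c(\gamma))=\delta_v(a)(\gamma).
$$
So $\delta_v$ induces multiplication by $N$ on $K_0(C^*\maG)$. For $y=\Ind^\Gamma_\xi(x)$, it follows that
$$
v_*(y)=\Ind_\xi\big((\delta_v)_*x\big)=N\Ind_\xi(x).
$$
In other words, the tracial state $N^{-1}\tr\circ\,v$ on $C^*\Gamma$ takes the value $\Ind_\xi(x)$ on $y$.

Let $v_0$ be the direct sum of a faithful representation of $K$ and the trivial representation. Its normalized character has modulus less than $1$ at every $g\neq1$. So the normalized characters of $v_0^{\otimes i}$ converge weakly to $\tau$ on $C^*\Gamma$. Taking $v=v_0^{\otimes i}$ and passing to the limit gives $\tau_*(y)=\Ind_\xi(x)$.

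For a Lie foliation, take for $d$ the developing map on the holonomy covering. It is constant on the leaves and equivariant, which is the required identity.
\end{proof}

\end{document}
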